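\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\isom{\overset\sim\rightarrow}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bF{\mathbb F}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cU{\mathcal U}
\newcommand\cM{\mathcal M}
\newcommand\cK{\mathcal K}
\newcommand\cC{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\OutIso}{OutIso}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
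\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Isomorphisms of Galois groups of infinite algebraic number fields with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime number $p$ and assume the weak $p$-adic Schanuel conjecture, a proof of which has recently been announced. Let $K$ be an algebraic extension of $\bQ$ whose degree is not divisible by $p^\infty$, and $S$ a set of primes which contains, and may consist of, the primes above $p$ and $\infty$. We prove that an isomorphism between two groups of the form $G_{K,S}$ comes from a unique isomorphism of fields if and only if it is compatible with a homeomorphism between the spaces of $p$-adic primes. When the wild ramification of the fields at $p$ is bounded, it is enough that the isomorphism respects the cyclotomic character. If moreover the relevant class groups have finite $p$-rank, no condition on the isomorphism is needed.
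\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

For an algebraic extension $K$ of $\bQ$ and a set of primes $S$, let $G_{K,S}=G(K_S/K)$ be the fundamental group of the ring of $S$-integers of $K$.

By the theorem of Neukirch and Uchida (\cite{Neukirch}, \cite{Uchida}), every isomorphism between absolute Galois groups of number fields is induced by a unique isomorphism of fields. The theorem has been extended in two directions. One may pass to a quotient of the absolute Galois group. This was done for $G_{K,S}$ by Ivanov (\cite{Ivanov}, \cite{Ivanov2}) and Shimizu (\cite{Shimizu}, \cite{Shimizu2}), and for other quotients in \cite{KS} and \cite{Shimizu3}. One may also pass to a closed subgroup of infinite index. Minamide, Sawada and Tsujimura \cite{MST} treat the absolute Galois groups of a class of infinite extensions of $\bQ$, defined by a finiteness condition on the degree at one prime number. In all these papers the reconstruction of the field needs ramification to be allowed at a set of primes of positive upper density. We take both steps at once, and ask the following extension of \cite[(12.3.4) Question]{NSW}:

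{\it
Let $K_1$, $K_2$ be algebraic extensions of $\bQ$, possibly of infinite degree. Is an isomorphism $G_{K_1,S_1}\isom G_{K_2,S_2}$ induced by an isomorphism of fields, even when $S_i$ consists only of the primes above $\infty$ and one prime number $p$?
}

A typical case is $K=k(\mu_{l^\infty})$ for a number field $k$ and a prime $l\neq p$, with $S$ above $p$, $l$ and $\infty$. Then $G_{K,S}=G(k_S/k(\mu_{l^\infty}))$ is the geometric fundamental group of the arithmetic curve in Iwasawa's analogy.

Our results rest on the weak $p$-adic Schanuel conjecture, stated as (Sch) in Notations. OpenAI has announced a proof of it (see \cite[Introduction and Conjecture 3.1]{Shimizu3}). We have not checked that proof, and we keep (Sch) as a hypothesis. It was applied to anabelian geometry by Shimizu \cite{Shimizu3}, following an idea of Takahashi, to compare Frobenius elements. No Frobenius elements are available to us.

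In \S 1, we show that the $\bZ_p$-extensions of a number field are in general position among the local ones. Statements of this kind were deduced from (Sch) by Calegari and Mazur \cite{CM}.

In \S 2, we deduce that the decomposition groups above $p$ are large, and that they have no nontrivial pro-$p$ subgroup in common with any other decomposition group.

In \S 3, we construct the local correspondence above $p$. We use Neukirch's argument with Brauer groups, and Ivanov's observation \cite{Ivanov} that the cyclotomic character removes the obstruction coming from class groups. We also give a second way to remove it, suggested by the work of Kropholler and Roller \cite{KR} on Poincar\'e duality groups.

In \S 4, we prove that a continuous local correspondence above $p$ forces an isomorphism to come from the fields (Theorem \ref{rigid}). This gives the main result (see Theorem \ref{main} for a more general statement):
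{\it
Assume {\rm (Sch)}. For $i=1,2$, let $K_i$ be an algebraic extension of $\bQ$ whose degree is not divisible by $p^\infty$ and whose ramification indices above $p$ have bounded $p$-part. Let $S_i$ be a set of primes of a number field in $K_i$, containing those above $p$ and $\infty$. Then an isomorphism $\sigma:G_{K_1,S_1}\isom G_{K_2,S_2}$ is induced by a (unique) isomorphism between $K_{2,S_2}/K_2$ and $K_{1,S_1}/K_1$ if and only if it respects the $p$-adic cyclotomic characters. This holds for every $\sigma$ if, for $i=1,2$, the $S_i$-class groups of the finite subextensions of $K_{i,S_i}/K_i$ are finite modulo $p$.
}

The difficulty in infinite degree is that $\sigma$ might send a $\bZ_p$-extension defined over a number field to one which is defined over no number field. The latter is described by infinite series of logarithms, about which (Sch) says nothing. We truncate such series by a normalized corestriction. This exhibits a finite-dimensional object attached to $K_1$ as a direct summand of one attached to $K_2$. The Krull--Schmidt theorem then produces exact algebraic relations among finitely many logarithms. The last step of the proof uses the faithful action on $\bZ_p$-extensions and the compactness argument of \cite{Shimizu2}.

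In \S 5, we apply the theorems to cyclotomic towers, number fields and Sylow subgroups, and say what remains open.

\section*{Notations}
\begin{itemize}[leftmargin=*]
\item
We fix a prime number $p$ and an inclusion $\Qb\subset C$, where $C$ is an algebraic closure of $\bQ_p$. All algebraic extensions of $\bQ$ are subfields of $\Qb$, and a number field is one of finite degree. We write $G(L/K)$ for a Galois group, $G_K$ for an absolute Galois group, and $\kappa$ for the $p$-adic cyclotomic character. Homomorphisms of topological groups are continuous.

\item
Let $\log:C^\times\to C$ be the logarithm with $\log p=0$. \emph{The following is assumed throughout.}
\begin{itemize}
\item[(Sch)] If $a_1,\dots,a_m\in\Qb^\times$ and $\log a_1,\dots,\log a_m$ are linearly independent over $\bQ$, then these logarithms are algebraically independent over $\bQ$.
\end{itemize}

\item
For $L\subset\Qb$, let $X(L)$ be the set of primes of $L$ above $p$. As the inverse limit of the finite sets $X(F)$ for the number fields $F\subset L$, it is a compact metrizable space. For a finite prime $v$ of $L$, we write $L_v$ for the union of the completions $F_v$. If $L/K$ is Galois, $D_v=G(L_v/K_v)$ is the decomposition group. For $v\in X(L)$, we write $W_v\subset D_v$ for the wild inertia group.

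\item
Degrees and indices are supernatural numbers. An algebraic extension of $\bQ$ or of some $\bQ_l$ is \emph{$p$-finite} if its degree is not divisible by $p^\infty$. A $p$-finite field $K\subset\Qb$ contains a number field $F$ with $[K:F]$ prime to $p$. Every finite prime of such an $F$ has an extension $w$ to $K$ with $[K_w:F_w]$ prime to $p$, because at each finite step the local degrees add up to a number prime to $p$.

\item
Let $S$ be a set of primes of a number field $k$, containing those above $p$ and $\infty$. For $L\supset k$, let $S_f(L)$ be the set of finite primes of $L$ above $S$. For a number field $F\supset k$, we write $F_S$ for its maximal extension unramified outside $S$, and $\Cl_S(F)$ for its $S$-class group. For any $K\supset k$, we put
$$K_S=\bigcup F_S,\qquad G_{K,S}=G(K_S/K)=\varprojlim G_{F,S},\qquad \Cl_S(K)=\varinjlim \Cl_S(F),$$
where $F$ runs over the number fields between $k$ and $K$. Then $L_S=K_S$ for $K\subset L\subset K_S$.

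\item
For a number field $F$, put $H_F=\Hom(G_F,\bZ_p)$. Let $\cH=\varinjlim_F H_F\otimes\bQ_p$ be the space of germs of homomorphisms from open subgroups of $G_\bQ$ to $\bQ_p$. The group $G_\bQ$ acts on it by $x^g(y)=x(gyg^{-1})$, and $\cH^{G_F}=H_F\otimes\bQ_p$.

\item
For Galois extensions $\Omega_i/K_i$, we write $\Iso(\Omega_2/K_2,\Omega_1/K_1)$ for the set of isomorphisms $\tau:\Omega_2\isom\Omega_1$ with $\tau(K_2)=K_1$. Such a $\tau$ \emph{induces} the isomorphism $G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$, $g\mapsto\tau^{-1}g\tau$. We write $\OutIso$ for the set of isomorphisms of profinite groups modulo inner automorphisms.
\end{itemize}

\section{The position of the $\bZ_p$-extensions}

\begin{lem}\label{faithful}
Let $F$ be a totally imaginary number field of degree $n$, and $g\in G_\bQ\setminus G_F$. Then $\{x\in H_F\otimes\bQ_p\mid x^g=x\}$ has codimension at least $n/4$ in $H_F\otimes\bQ_p$.
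\end{lem}
\begin{proof}
This subspace is $H_{F_0}\otimes\bQ_p$, where $F_0\subsetneq F$ is the field fixed by $G_F$ and $g$. By class field theory, $\rank H_F=n-\rho(F)$, where $\rho(F)$ is the dimension of the span of the logarithms of the units in $F\otimes\bQ_p$. The same holds for $F_0$, and $\rho(F)-\rho(F_0)\leq\rank\cO_F^\times-\rank\cO_{F_0}^\times$. Writing $r_2$ for the number of complex primes, we get
$\rank H_F-\rank H_{F_0}\geq r_2(F)-r_2(F_0)\geq n/2-n/4$.
\end{proof}

For $x\in H_F$, the germ $x^g$ depends only on the coset $G_Fg$, so there are finitely many subspaces as in Lemma \ref{faithful}. We call $x$ \emph{primitive} if it lies in none of them. Let $\zeta_j$ be a root of unity of order $p^j$, and define a character $\chi_{x,j}$ of $G_F$ by $\chi_{x,j}(g)=\zeta_j^{x(g)}$. We write $\Ind$ for induction to $G_\bQ$.

\begin{lem}\label{mackey}
If $x\in H_F$ is primitive, then $\Ind\chi_{x,j}$ is irreducible for all large $j$.
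\end{lem}
\begin{proof}
For large $j$, each of the finitely many homomorphisms $x^g-x$ on $G_F\cap g^{-1}G_Fg$, with $g\notin G_F$, is nonzero modulo $p^j$. Apply Mackey's criterion.
\end{proof}

Let $F$ be any number field, $\chi:G_F\to\Qb^\times$ a character of finite order, and $M/F$ the cyclic extension cut out by $\chi$. Let $T\supset X(F)$ be a finite set of finite primes of $F$; unless it is specified, $T=X(F)$. Put
$$V_M=\bigoplus_{w}\Hom(G_{M_w},\bZ_p)=\bigoplus_{w}\Hom(M_w^\times,\bZ_p),$$
where $w$ runs over the primes of $M$ above $T$. By class field theory and the finiteness of the class number, $H_M$ injects into $V_M$, and $H_M\otimes C$ is the annihilator in $V_M\otimes C$ of the group $\cO_{M,T}^\times$ of $T$-units.

The space $V_M\otimes C$ has a basis consisting of the maps $\log\circ\,\tau$, for the embeddings $\tau:M\to C$, and the valuations ${\rm ord}_w$. We give it the $\Qb$-structure defined by this basis, which is permuted by $G(M/F)$. Let $E(\chi)$ be the $\chi$-eigenspace of $\cO_{M,T}^\times\otimes\Qb$. Let
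$$H(\chi)\subset V(\chi)=\bigoplus_{v\in T}V(\chi)_v$$
be the $\chi^{-1}$-eigenspaces of $H_M\otimes C\subset V_M\otimes C$. Then $H(\chi)$ is the annihilator of $E(\chi)$ in $V(\chi)$. The summands $V(\chi)_v$ are defined over $\Qb$. They have dimension at most $[F_v:\bQ_p]+1$ if $v\mid p$, and at most $1$ otherwise.

Let $G_\bQ$ act on $\cU=\Qb^\times\otimes_\bZ\Qb$ through the first factor. This module is a direct sum of irreducible Artin representations. Extend $\log$ to a $\Qb$-linear map $\cU\to C$. For a submodule $\cM\subset\cU$, let $\cK(\cM)$ be the algebraic closure of $\Qb(\log\cM)$ in $C$.

\begin{prop}\label{generic}
\begin{itemize}
\item[(i)] There is a submodule $\cM\subset\cU$, all of whose irreducible constituents occur in $\Ind\chi$, such that $H(\chi)$ is defined over $\cK(\cM)$.
\item[(ii)] Assume that $F$ is totally imaginary of degree $n$ and that $\Ind\chi$ is irreducible. Let $\cM\subset\cU$ be a submodule in which $\Ind\chi$ does not occur. Then $H(\chi)$ is a generic point, over $\cK(\cM)$, of the Grassmannian of $n/2$-dimensional subspaces of $V(\chi)$. This Grassmannian has dimension at least $n^2/4$.
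\end{itemize}
\end{prop}
\begin{proof}
For (i), take the submodule generated by $E(\chi)$.

We prove (ii). Let $t$ be the number of primes in $T$ which split completely in $M$, and choose a prime $w$ of $M$ above each. Let $g_1,\dots,g_n$ represent $G_\bQ/G_F$. The projections of the $\log\circ\,g_i$ and of these ${\rm ord}_w$ form a basis of $V(\chi)$, so $\dim V(\chi)=n+t$. Since $\chi\neq1$, the equivariant unit theorem gives $\dim E(\chi)=n/2+t$, and the $t$ valuations are linearly independent on $E(\chi)$. So for a suitable basis $(u_m)$ of $E(\chi)$, the space $H(\chi)$ is the kernel of
$$\begin{pmatrix}A&0\\ B&1_t\end{pmatrix},\qquad\text{where}\quad \begin{pmatrix}A\\ B\end{pmatrix}=(\log g_iu_m)_{m,i}.$$

By Frobenius reciprocity and Schur's lemma, the map $\Ind\chi\otimes E(\chi)\to\cU$, $g_i\otimes u\mapsto g_iu$, is injective. Its image meets $\cM+(p\otimes\Qb)$ trivially. Thus the $g_iu_m$ are linearly independent modulo $\cM+(p\otimes\Qb)$. The kernel of $\log$ on $\Qb^\times\otimes\bQ$ is spanned by $p$, so (Sch) says that the symmetric algebra of $\cU/(p\otimes\Qb)$ injects into $C$. Hence the entries of $A$ and $B$ are algebraically independent over $\cK(\cM)$.

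The kernel of the displayed matrix is the graph of $-B$ on $\ker A$. Every $n/2$-dimensional subspace which projects injectively to the first $n$ coordinates is such a graph. So $(A,B)\mapsto\ker$ is a dominant rational map to the Grassmannian, and it sends a generic point to a generic point. The Grassmannian has dimension $(n/2)(n/2+t)$.
\end{proof}

\section{Intersections of decomposition groups}

We call a number field $F$ \emph{wide} if it is totally imaginary and $n_v<n/16$ for all $v\in X(F)$, where $n=[F:\bQ]$ and $n_v=[F_v:\bQ_p]$. Finite extensions of wide fields are wide. Since $n_v+1\leq2n_v$, a wide field satisfies
\begin{equation}\label{wide}
n_v+1<n/8\quad(v\in X(F)),\qquad \sum_{v\in X(F)}(n_v+1)^2<n^2/4.
\end{equation}
We call a field $\Omega\subset\Qb$ \emph{saturated} if it contains a wide number field, and contains all $\bZ_p$-extensions of every number field $F\subset\Omega$. In this section $\Omega$ is saturated.

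\begin{lem}\label{approx}
Let $v\in X(\Omega)$, and let $v'\neq v$ be a finite prime of $\Omega$. Let $F\subset\Omega$ be a number field and $y\in\Hom(G_{F_v},\bQ_p)$. Then there are a number field $M$ with $F\subset M\subset\Omega$ and an $x\in H_M\otimes\bQ_p$ which equals $y$ on $G_{M_v}$ and vanishes on $G_{M_{v'}}$.
\end{lem}
\begin{proof}
Enlarging $F$, we may assume that it is wide and that $v$ and $v'$ differ on $F$. By (\ref{wide}), the elements of $H_F\otimes\bQ_p$ which vanish at $v$ and $v'$ form a subspace of codimension less than $n/4$. By Lemma \ref{faithful}, it contains a primitive element of $H_F$. So Lemma \ref{mackey} gives a character $\chi$ with $\Ind\chi$ irreducible, whose field $M$ lies in $\Omega$ and is completely split at $v|_F$ and $v'|_F$.

Apply Proposition \ref{generic}(ii) with $T=X(F)\cup\{v'|_F\}$ and $\cM=0$. The projection
$$V(\chi)\to\bigl(\Hom(G_{M_v},\bZ_p)\oplus\Hom(G_{M_{v'}},\bZ_p)\bigr)\otimes C$$
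is surjective and defined over $\Qb$, and its target has dimension less than $n/2$. Hence it is surjective on the generic subspace $H(\chi)$. So $H_M\otimes C$ maps onto the target, and the same is true with $\bQ_p$ in place of $C$.
\end{proof}

\begin{lem}\label{local}
Let $\lambda$ be an algebraic extension of $\bQ_p$ which contains all $\bZ_p$-extensions of each of its finite subextensions. Then $\lambda$ has no cyclic extension of degree $p$.
\end{lem}
\begin{proof}
A character of $G_\lambda$ of order dividing $p$ comes from a character $\psi:\lambda_0^\times\to\bF_p$ for some finite subextension $\lambda_0$. The unramified $\bZ_p$-extension of $\lambda_0$ lies in $\lambda$ and has only finitely many $p$-power roots of unity. So, for a high enough layer $\lambda_1$, the norm $N:\lambda_1^\times\to\lambda_0^\times$ kills them all. Then $\psi\circ N$ factors through the torsion-free quotient of the pro-$p$ completion of $\lambda_1^\times$. Its field lies in the compositum of the $\bZ_p$-extensions of $\lambda_1$, hence in $\lambda$.
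\end{proof}

\begin{prop}\label{schmidt}
Let $v\in X(\Omega)$.
\begin{itemize}
\item[(i)] $\Omega_v$ has no cyclic extension of degree $p$.
\item[(ii)] Let $\Omega/K$ be Galois, and $v'\neq v$ a finite prime of $\Omega$. Then the subgroup $D_v\cap D_{v'}$ of $G(\Omega/K)$ has order prime to $p$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\lambda_0\subset\Omega_v$ be finite over $\bQ_p$, and $y\in\Hom(G_{\lambda_0},\bZ_p)$. Choose $F$ with $\lambda_0\subset F_v$, and then $M$ and $x$ as in Lemma \ref{approx}. Since $x$ vanishes on $G_\Omega$, $y$ vanishes on $G_{\Omega_v}$. So (i) follows from Lemma \ref{local}.

Let $g\in D_v\cap D_{v'}$ topologically generate a pro-$p$ group, and let $\lambda\subset\Omega_v$ be its fixed field. Suppose that $\lambda_0\subset\lambda$ above. Some power $g^m$ with $m\geq1$ fixes $M$, and $y(g^m)=x(g^m)=0$ because $g^m\in D_{v'}$. Thus $y$ vanishes on $G_\lambda$. By Lemma \ref{local}, $\lambda$ has no cyclic extension of degree $p$, and so $g=1$.
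\end{proof}

\section{The local correspondence}

Let $K\subset\Qb$, and let $S$ be a set of primes of a number field $k\subset K$, containing those above $p$ and $\infty$. We call a Galois subextension $\Omega/K$ of $K_S/K$ \emph{admissible} if $\Omega$ contains $\mu_p$ and a wide number field, and has no cyclic extension of degree $p$ inside $K_S$. Then $\Omega$ is saturated. It contains $\mu_{p^\infty}$ and the $p$-Hilbert class field of each number field in it, and it is admissible over every finite subextension.

In the next two lemmas, $\Omega/K$ is admissible and $\mu_{2p}\subset K$. We enlarge $k$ so that $\mu_{2p}\subset k$, consider only number fields containing $k$, and identify $\mu_p$ with $\bF_p$. Cohomology has coefficients in $\bF_p$ unless others are written.

\begin{lem}\label{brauer}
\begin{itemize}
\item[(i)] For $w\in S_f(\Omega)$, we have $H^1(\Omega_w)=H^2(\Omega_w)=0$.
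\item[(ii)] Let $P\subset G(\Omega/K)$ be a closed subgroup with fixed field $L$. Then $\Cl_S(L)/p$ is naturally identified with the kernel of $H^2(P)\to\prod_{w\in S_f(L)}H^2(L_w)$, and it maps to zero in $H^2(P,\mu_{p^\infty})$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We have $H^2(\Omega_w)=0$ because $\mu_{p^\infty}\subset\Omega$. For $w\mid p$, $H^1(\Omega_w)=0$ by Proposition \ref{schmidt}(i). For $w\nmid p$, we argue as in \cite[Lemma 2.3]{Ivanov}. Let $F\subset\Omega$ be a number field. By the principal ideal theorem, a prime-to-$p$ power of the ideal $w|_F$ has a generator in the $p$-Hilbert class field of $F$. This generator is an $S$-unit, so its $p$-th roots lie in $\Omega$. Hence the value group of $\Omega_w$ is $p$-divisible. So is the multiplicative group of its residue field, and therefore so is $\Omega_w^\times$.

(ii) For a number field $F$, the Kummer sequence and \cite[(8.3.11)]{NSW} give exact sequences
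$$0\to\Cl_S(F)/p^j\to H^2(G_{F,S},\mu_{p^j})\to\bigoplus_{w\in S_f(F)}H^2(F_w,\mu_{p^j}).$$
Pass to the limit over $F\subset L$. For a given class, the primes at which it is nonzero form an inverse system of finite sets, so a class which is locally trivial over $L$ is locally trivial over some $F$. Also $\Cl_S(F)\otimes\bQ_p/\bZ_p=0$. This proves the assertions with $G_{L,S}$ in place of $P$.

For $L=\Omega$, we get $H^2(G_{\Omega,S})=\Cl_S(\Omega)/p$, which is zero by the principal ideal theorem. Moreover $H^1(G_{\Omega,S})=0$ by admissibility. Hence inflation $H^2(P,\mu_{p^j})\to H^2(G_{L,S},\mu_{p^j})$ is bijective.
\end{proof}

By (i), a closed subgroup of $D_w$ with fixed field $\lambda\subset\Omega_w$ has the same $H^1$ and $H^2$ as $\lambda$, with coefficients in $\mu_{p^j}$. Suppose that $\lambda$ is $p$-finite. Local duality then shows that $H^2(\lambda)=\Br(\lambda)[p]$ has order $p$, that it dies in every extension of degree divisible by $p$, and that the cup product on $H^1(\lambda)$ is nondegenerate.

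Now let $K$ be $p$-finite, and let $U\subset G(\Omega/K)$ be open, with fixed field $L$. Let $F$ run over the number fields in $L$ with $[L:F]$ prime to $p$. By class field theory, $\Hom(\Cl_S(F),\bF_p)$ embeds in $H^1(U)$. Write $\Cl_S^*(L)$ for the union of these subgroups. Define
$$\langle\ ,\ \rangle_L:\Cl_S^*(L)\times\Cl_S(L)/p\to\bF_p,\qquad\langle\xi,a\rangle_L=c_F\,\xi(a),$$
where $\xi$ and $a$ come from $F$, and $c_F$ is the prime-to-$p$ part of the rational number $[L:K]/[F:\bQ]$. This does not depend on $F$. The pairing is nondegenerate on both sides, since it is so for each $F$. For a finite extension $L'/L$ in $\Omega$, corestriction maps $\Cl_S^*(L')$ to $\Cl_S^*(L)$, and
\begin{equation}\label{adj}
\langle\cores\xi',a\rangle_L=\langle\xi',a\rangle_{L'}.
\end{equation}
To see this, write $L'=F'\otimes_FL$ with $F$ large, and use that extension of ideals from $F$ to $F'$ corresponds to the transfer.

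\begin{lem}\label{norms}
Let $K$ be $p$-finite, and $v\in X(\Omega)$ a prime with $K_v$ $p$-finite. Suppose given $\xi_U\in H^1(U)$ for all open subgroups $U\supset D_v$, compatible with corestriction. Then $\xi_U=0$ for all $U$.
\end{lem}
\begin{proof}
Write $L$, $L'$ for the fixed fields of open subgroups $U\supset U'\supset D_v$, and $Z$ for that of $D_v$.

First let $w\in S_f(L)$ be different from $v|_L$, with $L_w$ $p$-finite. Take $y\in H^1(L_w)$. By Lemma \ref{brauer}(i) and Proposition \ref{schmidt}(ii), $y$ dies in $Z_{w'}$ for every prime $w'$ of $Z$ above $w$. By compactness, there is a $U'$ such that $y$ dies in $L'_{w'}$ for all $w'\mid w$. In $H^2(L_w)$ we then have $\xi_U\cup y=\sum_{w'\mid w}\cores(\xi_{U'}\cup y)=0$. Hence $\xi_U$ vanishes at $w$.

This has two consequences. Since $L'_v=L_v$, the restriction $\xi_U|_{D_v}$ does not depend on $U$. Also, suppose that $\xi_U$ comes from $\xi\in H^1(G_{F,S})$ with $[L:F]$ prime to $p$. Then $\xi$ vanishes at each prime of $S_f(F)$ other than $v|_F$, because such a prime has an extension to $L$ of local degree prime to $p$.

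Next take $y\in H^1(D_v)$. It extends to some $U$. Choose $F$ as above so that this extension also comes from $G_{F,S}$. The class $\xi\cup y$ has invariant zero away from $v|_F$, hence also at $v|_F$ by reciprocity. As $y$ is arbitrary, $\xi_U|_{D_v}=0$. Enlarging $F$, we see that $\xi_U\in\Cl_S^*(L)$ for every $U$.

Finally, $H^2(D_v)\to H^2(Z_v)$ is injective, so $\Cl_S(Z)/p=0$ by Lemma \ref{brauer}(ii). Thus each $a\in\Cl_S(L)/p$ dies in some $L'$, and (\ref{adj}) gives $\langle\xi_U,a\rangle_L=\langle\xi_{U'},a\rangle_{L'}=0$. Hence $\xi_U=0$.
\end{proof}

Given an isomorphism $\sigma:G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$, a map $\phi:X(\Omega_1)\to X(\Omega_2)$ is \emph{$\sigma$-equivariant} if $\phi(gv)=\sigma(g)\phi(v)$ for all $g$ and $v$.

\begin{prop}\label{corr}
For $i=1,2$, let $\Omega_i/K_i$ be an admissible subextension of $K_{i,S_i}/K_i$, and let $\sigma:G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$ be an isomorphism. Suppose that:
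\begin{itemize}
\item[(a)] $K_1$ and $K_2$ are $p$-finite.
\item[(b)] For $i=1,2$, some finite Galois subextension of $\Omega_i/K_i$ is wildly ramified at every prime above $p$.
\item[(c)] One of the following holds:
\begin{itemize}
\item[(c1)] $\kappa\circ\sigma=\kappa$ on an open subgroup;
\item[(c2)] for $i=1,2$ and every finite subextension $L/K_i$ of $\Omega_i/K_i$, the group $\Cl_{S_i}(L)/p$ is finite.
\end{itemize}
\end{itemize}
Then there is a $\sigma$-equivariant homeomorphism $\phi:X(\Omega_1)\isom X(\Omega_2)$.
\end{prop}
\begin{proof}
\emph{Step 1. If $v\in X(\Omega_1)$ and $K_{1,v}$ is $p$-finite, then $\sigma(D_v)\subset D_z$ for some $z\in X(\Omega_2)$.}

Choose an open normal subgroup $U_0$ such that $U_0$ and $\sigma(U_0)$ fix $\mu_{2p}$, and such that $\kappa\circ\sigma=\kappa$ on $U_0$ in case (c1). We apply the preceding lemmas over the fixed fields of $U_0$ and $\sigma(U_0)$. Put $D=D_v\cap U_0$ and $P=\sigma(D)$, and let $Z\subset\Omega_2$ be the fixed field of $P$. Fix an isomorphism $t:H^2(P)\isom\bF_p$. We claim that the subgroup $\Cl_{S_2}(Z)/p$ of $H^2(P)$ is zero.

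In case (c1), the map $H^2(P,\mu_p)\to H^2(P,\mu_{p^\infty})$ is injective, because the corresponding map for $D$ is. The claim follows from Lemma \ref{brauer}(ii).

In case (c2), let $U$ be open with $D\subset U\subset U_0$, and let $L$ be the fixed field of $\sigma(U)$. Since $\Cl_{S_2}(L)/p$ is finite, there is a unique $\xi_U\in\Cl_{S_2}^*(L)\subset H^1(\sigma(U))$ with $\langle\xi_U,a\rangle_L=t(a|_P)$ for all $a\in\Cl_{S_2}(L)/p$. By (\ref{adj}), these classes are compatible with corestriction. Pull them back by $\sigma$ and apply Lemma \ref{norms} to $\Omega_1$. They are all zero, which proves the claim.

By the claim and Lemma \ref{brauer}(ii), there is a $z\in S_{2,f}(\Omega_2)$ such that $H^2(P)\to H^2(P\cap D_z)$ is nonzero. So $P\cap D_z$ has index prime to $p$ in $P$, and contains a Sylow $p$-subgroup of $P$. If $z\nmid p$, every pro-$p$ subgroup of $D_z$, hence of $P$, is topologically generated by two elements. But $D$ has an open subgroup with quotient $\bZ_p^3$, by Proposition \ref{schmidt}(i) and the $p$-finiteness of $K_{1,v}$. Hence $z\mid p$.

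The group $W_v\cap U_0$ is nontrivial, since $K_{1,v}(\mu_{p^\infty})/K_{1,v}$ is infinitely ramified. It is a normal pro-$p$ subgroup of $D_v$ and lies in $D$. So its image under $\sigma$ lies in $D_z$, and also in $D_{\sigma(g)z}$ for every $g\in D_v$. By Proposition \ref{schmidt}(ii), $\sigma(g)z=z$.

\emph{Step 2. For every $v\in X(\Omega_1)$, we have $\sigma(W_v)\subset D_z$ for some $z\in X(\Omega_2)$.}

Let $U_1\supset U_2\supset\cdots$ be open normal subgroups of $G(\Omega_1/K_1)$ with trivial intersection. For a given $j$, write $G(\Omega_1/K_1)/U_j=G(M/F)$ for number fields $F\subset K_1$ and $M\subset\Omega_1$, with $[K_1:F]$ prime to $p$. Choose $v_j\in X(\Omega_1)$ above $v|_F$ with $[K_{1,v_j}:F_v]$ prime to $p$. After conjugating it by $G(\Omega_1/K_1)$, we may assume that $v_j|_M=v|_M$. The image of $D_{v_j}$ in $G(M_v/F_v)$ has index prime to $p$, so it contains the wild inertia group. Thus $W_v\subset D_{v_j}U_j$.

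By Step 1, $\sigma(D_{v_j})\subset D_{z_j}$ for some $z_j\in X(\Omega_2)$. Each element of $W_v$ is the limit of a sequence $g_j\in D_{v_j}$. Hence $\sigma(W_v)$ fixes any limit point $z$ of the sequence $(z_j)$.

\emph{Step 3.} By (b), $W_v\neq1$. So the prime $z$ of Step 2 is unique by Proposition \ref{schmidt}(ii). Call it $\phi(v)$. By uniqueness, $\phi$ is $\sigma$-equivariant, and in particular $\sigma(D_v)\subset D_{\phi(v)}$. The same construction for $\sigma^{-1}$ gives a map $\psi$. From $D_v\subset D_{\psi\phi(v)}$ we get $\psi\phi(v)=v$. Likewise $\phi\psi$ is the identity, so $\phi$ is bijective.

It remains to prove continuity. Let $v_j\to v$ and $\phi(v_j)\to z$. By (b), there are an open subgroup $U$ and elements $g_j\in W_{v_j}\setminus U$. Let $g$ be a limit point of $(g_j)$. Then $g\neq1$, and $g$ topologically generates a pro-$p$ group. It fixes $v$, so $\sigma(g)$ fixes $\phi(v)$. Since $\sigma(g_j)$ fixes $\phi(v_j)$, the element $\sigma(g)$ also fixes $z$. By Proposition \ref{schmidt}(ii), $z=\phi(v)$. As both spaces are compact metrizable, $\phi$ is a homeomorphism.
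\end{proof}

\section{Isomorphisms of fields}

Let $\Omega$ be saturated, and Galois over a $p$-finite field $L$. Put $U=G(\Omega/L)$. Write $\cC(X,A)$ for the group of locally constant functions from $X$ to $A$.

\begin{lem}\label{shapiro}
For $A=\bZ/p^j$, there is a natural isomorphism
$$H^1(U,\cC(X(\Omega),A))\simeq\varinjlim_M\bigoplus_{w\in X(M)}\Hom(G_{M_w},A),$$
where $M$ runs over the number fields in $L$.
\end{lem}
\begin{proof}
Put $B=\cC(X(\Qb),A)$. By Shapiro's lemma, the direct sum is $H^1(G_M,B)$, so the limit is $H^1(G_L,B)$. The same formula for $\Omega$ gives $H^1(G_\Omega,B)=0$, by Proposition \ref{schmidt}(i) and compactness. Since $B^{G_\Omega}=\cC(X(\Omega),A)$, the assertion follows from the inflation-restriction sequence.
\end{proof}

Put
$$\widehat V_L=\varprojlim_jH^1(U,\cC(X(\Omega),\bZ/p^j)),$$
and let $\widehat H_L\subset\widehat V_L$ be the image of $\Hom(U,\bZ_p)$. This pair depends only on the group $U$ and its action on the space $X(\Omega)$.

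Let $M\subset L$ be a number field with $[L:M]$ prime to $p$. For each $j$, the term of $M$ maps to the direct limit in Lemma \ref{shapiro}, and the maps $[M_1:M]^{-1}\cores_{M_1/M}$, for number fields $M\subset M_1\subset L$, define a retraction onto this term. In the inverse limit over $j$ we obtain
$$\iota_M:V_M\to\widehat V_L,\qquad\pi_M:\widehat V_L\to V_M,\qquad\pi_M\circ\iota_M={\rm id}.$$
Since $\Omega$ contains the $\bZ_p$-extensions of $M$, we have $\iota_M(H_M)\subset\widehat H_L$. Since corestriction commutes with change of coefficients, we have $\pi_M(\widehat H_L)\subset H_M$, and both maps commute with multiplication by functions on $X(M)$. Suppose that $L=MK$, where $F\subset K$ is a number field, $\Omega/K$ and $M/F$ are Galois, and $M\cap K=F$. Then both maps are equivariant for $G(L/K)=G(M/F)$, as one sees by taking $M_1=MF_1$ with $F\subset F_1\subset K$.

In the next two statements, $\Omega_i$ is saturated and Galois over a $p$-finite field $K_i$ for $i=1,2$, and $\sigma:G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$ is an isomorphism. We regard characters of subgroups of $G(\Omega_2/K_2)$ as characters of their inverse images in $G_{K_2}$.

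\begin{prop}\label{key}
Suppose that there is a $\sigma$-equivariant homeomorphism $\phi:X(\Omega_1)\isom X(\Omega_2)$. Let $F\subset K_1$ be a wide number field with $[K_1:F]$ prime to $p$. Let $\chi$ be a character of $G_F$ of $p$-power order, trivial on $G_{\Omega_1}$, with $\Ind\chi$ irreducible. Then there is an $h\in G_\bQ$ such that
$$(\chi\circ\sigma^{-1})(g)=\chi(hgh^{-1})\qquad\text{for all }g\in G_{K_2}\cap h^{-1}G_Fh.$$
\end{prop}
\begin{proof}
Let $M/F$ be the extension cut out by $\chi$, and $\Delta$ its Galois group. Put $L_1=MK_1$, and let $L_2$ correspond to $L_1$ under $\sigma$. As $\Delta$ is a $p$-group, $\Delta=G(L_1/K_1)$, and we identify it with $G(L_2/K_2)$ by $\sigma$. The pair $(\sigma,\phi)$ gives a $\Delta$-equivariant isomorphism
$$s:\widehat V_{L_1}\isom\widehat V_{L_2},\qquad s(\widehat H_{L_1})=\widehat H_{L_2}.$$

\emph{Step 1. Truncation.}
Choose a Galois extension of number fields $M'/F'$ with $F'\subset K_2$, $L_2=M'K_2$ and $G(M'/F')=\Delta$. Enlarging $F'$ inside $K_2$, we may assume the following.
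\begin{itemize}
\item[(1)] $[K_2:F']$ is prime to $p$.
\item[(2)] The map $X(\Omega_2)\to X(F)$, $z\mapsto\phi^{-1}(z)|_F$, factors through $X(F')$.
\item[(3)] The image of $s\iota_M(V_M)$ in $H^1(G(\Omega_2/L_2),\cC(X(\Omega_2),\bZ/p))$ comes from the term of $M'$ in Lemma \ref{shapiro}.
\end{itemize}
Indeed, the map in (2) is continuous and $G(\Omega_2/K_2)$-invariant, and the image in (3) is finite. Put
$$\alpha=\pi_{M'}\,s\,\iota_M:V_M\to V_{M'},\qquad\beta=\pi_M\,s^{-1}\iota_{M'}:V_{M'}\to V_M.$$
These maps are $\Delta$-equivariant, and $\alpha(H_M)\subset H_{M'}$, $\beta(H_{M'})\subset H_M$. By (2), both $V_M$ and $V_{M'}$ are graded by the set $X(F)$, and $\alpha$ and $\beta$ preserve the gradings. Let $y\in V_M$. By (3), $\beta\alpha(y)$ and $y$ have the same image in $\bigoplus_w\Hom(G_{M_w},\bZ/p)$, so $\beta\alpha(y)-y\in pV_M$. Hence $\beta\alpha$ is an automorphism of $V_M$.

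\emph{Step 2. Descent of a direct summand.}
Let $\chi'$ be $\chi$ viewed as a character of $G(M'/F')$. Its restriction to $G_{K_2}$ is $\chi\circ\sigma^{-1}$. Consider pairs $(V,H)$ consisting of a finite-dimensional vector space $V=\bigoplus_{v\in X(F)}V_v$ and a subspace $H$, with the graded maps preserving the subspaces as morphisms. These are representations of a quiver with arrows $H\to V_v$, so the Krull--Schmidt theorem applies to them. By Step 1, $(V(\chi),H(\chi))$ is isomorphic to a direct summand of $(V(\chi'),H(\chi'))$.

By Proposition \ref{generic}(i), the second pair is defined over $\cK=\cK(\cM)$, where all irreducible constituents of $\cM$ occur in $\Ind\chi'$. Decompose it into indecomposable pairs over $\cK$. Since $\cK$ is algebraically closed, their endomorphism algebras are local with residue field $\cK$, and they remain indecomposable over $C$. By the Krull--Schmidt theorem, $(V(\chi),H(\chi))$ is therefore isomorphic to a pair defined over $\cK$. In other words,
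$$H(\chi)=\gamma H_0,\qquad\text{where }\gamma\in\prod_{v\in X(F)}\GL(V(\chi)_v)\text{ and }H_0\subset V(\chi)\text{ is defined over }\cK.$$
By (\ref{wide}), $\gamma$ has fewer than $n^2/4$ entries, where $n=[F:\bQ]$. So $H(\chi)$ is defined over a field of transcendence degree less than $n^2/4$ over $\cK$. By Proposition \ref{generic}(ii), $\Ind\chi$ must occur in $\cM$, hence in $\Ind\chi'$.

By Frobenius reciprocity, the restriction of $\Ind\chi$ to $G_{K_2}$ contains $\chi\circ\sigma^{-1}$. The assertion follows from Mackey's decomposition of this restriction.
\end{proof}

\begin{theorem}\label{rigid}
For $i=1,2$, let $\Omega_i$ be a saturated field which is Galois over a $p$-finite field $K_i$. For an isomorphism $\sigma:G(\Omega_1/K_1)\isom G(\Omega_2/K_2)$, the following are equivalent:
\begin{itemize}
\item[(i)] There is a $\sigma$-equivariant homeomorphism $X(\Omega_1)\isom X(\Omega_2)$.
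\item[(ii)] $\sigma$ is induced by some $\tau\in\Iso(\Omega_2/K_2,\Omega_1/K_1)$.
\end{itemize}
Moreover, $\tau$ is unique.
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). For the rest we use two remarks. First, restriction from $\cH$ to germs of homomorphisms on $G_{K_i}$ is injective, because a finite extension of $K_i$ contains no $\bZ_p$-extension of a number field. Second, let $\cH_1\subset\cH$ be the union of the $H_F$ for the number fields $F\subset\Omega_1$. By Lemma \ref{faithful}, an element of $G_\bQ$ which fixes $\cH_1$ pointwise lies in $G_{\Omega_1}$.

These give the uniqueness. Suppose that an element of $\Iso(\Omega_1/K_1,\Omega_1/K_1)$ induces the identity, and extend it to $g\in G_\bQ$. For $x\in\cH_1$, the germs $x^g$ and $x$ agree on $G_{K_1}$. So $x^g=x$, and $g\in G_{\Omega_1}$.

Assume (i). For a number field $F\subset\Omega_1$, each $x\in H_F$ gives a homomorphism on $G(\Omega_1/FK_1)$, and so a germ $x\circ\sigma^{-1}$ on $G_{K_2}$. Put
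$$\mathfrak A_F=\{h\in G_\bQ\mid x\circ\sigma^{-1}=x^h\text{ as germs on }G_{K_2},\text{ for all }x\in H_F\}.$$
This is a union of cosets $G_Fh$, hence closed, and it decreases as $F$ increases.

We show that $\mathfrak A_F\neq\emptyset$. We may enlarge $F$, and replace $K_1$, $K_2$ by corresponding finite extensions. So we may assume that $F\subset K_1$ is wide and $[K_1:F]$ is prime to $p$. Let $x\in H_F$ be primitive. By Lemma \ref{mackey}, Proposition \ref{key} applies to $\chi_{x,j}$ for all large $j$. One coset $G_Fh$ serves for infinitely many $j$, and then $x\circ\sigma^{-1}=x^h$ on $G_{K_2}\cap h^{-1}G_Fh$. Thus $H_F\otimes\bQ_p$ is the union of the finitely many proper subspaces of Lemma \ref{faithful} and the finitely many subspaces $\{x\mid x\circ\sigma^{-1}=x^h\}$. One of the latter must be the whole space.

By compactness, there is an $h$ which lies in all $\mathfrak A_F$. Let $g_2\in G_{K_2}$, and choose $g_1\in G_{K_1}$ with $\sigma(g_1|_{\Omega_1})=g_2|_{\Omega_2}$. For $x\in\cH_1$, we have $x^{g_1}\in\cH_1$ and
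$$x^{g_1h}=x^{g_1}\circ\sigma^{-1}=(x\circ\sigma^{-1})^{g_2}=x^{hg_2}$$
as germs on $G_{K_2}$. By the two remarks,
\begin{equation}\label{conj}
hg_2h^{-1}\in G_{\Omega_1}g_1.
\end{equation}
In particular $hG_{K_2}h^{-1}\subset G_{K_1}$, that is, $K_1\subset h(K_2)$. By symmetry, $K_2$ embeds in $K_1$. An embedding of an algebraic extension of $\bQ$ into itself is surjective, so $K_1=h(K_2)$. Now (\ref{conj}) shows that $hG_{\Omega_2}h^{-1}=G_{\Omega_1}$, and that $\tau=h|_{\Omega_2}$ induces $\sigma$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume (Sch). For $i=1,2$, let $K_i$ be an algebraic extension of $\bQ$, and $S_i$ a set of primes of a number field in $K_i$, containing those above $p$ and $\infty$. Let $\Omega_i$ be $K_{i,S_i}$, or the maximal prosolvable subextension of $K_{i,S_i}/K_i$, or any admissible subextension. Suppose that:
\begin{itemize}
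\item[(a)] $[K_i:\bQ]$ is not divisible by $p^\infty$ for $i=1,2$.
\item[(b)] For $i=1,2$, some finite Galois subextension of $\Omega_i/K_i$ is wildly ramified at every prime above $p$. (This holds if the ramification indices of $K_i/\bQ$ above $p$ have bounded $p$-part.)
\end{itemize}
Then the canonical map
$$\Iso(\Omega_2/K_2,\Omega_1/K_1)\to\Iso(G(\Omega_1/K_1),G(\Omega_2/K_2))$$
is injective, and its image consists of those $\sigma$ with $\kappa\circ\sigma=\kappa$ on an open subgroup. It is bijective if $\Cl_{S_i}(L)/p$ is finite for $i=1,2$ and every finite subextension $L/K_i$ of $\Omega_i/K_i$.
\end{theorem}
\begin{proof}
To see that the first two choices of $\Omega_i$ are admissible, we need a wide number field in them. As in \cite{HMR}, consider the Hilbert class field of $\bQ(\mu_{p^m})$. It is solvable over $\bQ$ and unramified outside $p$ and $\infty$. The prime of $\bQ(\mu_{p^m})$ above $p$ is principal, so it splits completely in this field. The class number tends to infinity with $m$ (\cite[Theorem 4.20]{Washington}), and the field is wide once the class number exceeds $16$.

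If the $p$-parts of the ramification indices of $K_i/\bQ$ above $p$ are at most $p^a$, then $K_i(\mu_{p^{a+2}})/K_i$ is wildly ramified at every prime above $p$. This justifies the remark in (b).

An isomorphism induced by the fields respects $\kappa$. The remaining assertions follow from Proposition \ref{corr} and Theorem \ref{rigid}.
\end{proof}

\section{Corollaries}

We continue to assume (Sch). Except in Corollary \ref{finite}, $S$ is a set of primes of $\bQ$ containing $p$ and $\infty$. Then every isomorphism $K_2\isom K_1$ extends to an isomorphism $K_{2,S}\isom K_{1,S}$, uniquely up to $G_{K_2,S}$.

\begin{cor}\label{towers}
For $i=1,2$, let $K_i$ be a subfield of a $p$-finite Galois extension of a number field. Then $\Iso(K_2,K_1)$ maps bijectively onto the set of elements of $\OutIso(G_{K_1,S},G_{K_2,S})$ which respect $\kappa$. The same holds for the maximal prosolvable quotients.
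\end{cor}
\begin{proof}
The ramification indices of a Galois extension divide its degree, so Theorem \ref{main} applies. Divide both sides by the action of $G_{K_2,S}$.
\end{proof}

For a number field $k$ and a prime $l\neq p$, this applies to $k(\mu_{l^\infty})$, to every pro-$l$ extension of $k$, and to the maximal Galois extension of $k$ of degree prime to $p$. For example, the geometric fundamental group $G(k_S/k(\mu_{l^\infty}))$ for $S=\{p,l,\infty\}$, together with its action on $\mu_{p^\infty}$, determines $k(\mu_{l^\infty})$.

In the following case of infinite degree and finite $S$, the abstract pro-$p$ group suffices. We write $G^{(p)}$ for the maximal pro-$p$ quotient of $G$.

\begin{cor}\label{abelian}
Let $S$ be finite. For $i=1,2$, let $l_i\neq p$ be a prime number, $k_i$ an abelian number field containing $\mu_{2p}$ with at least $17$ primes above $p$, and $K_i=k_i(\mu_{l_i^\infty})$. Then the map
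$$\Iso(K_2,K_1)\to\OutIso(G_{K_1,S}^{(p)},G_{K_2,S}^{(p)})$$
is bijective.
\end{cor}
\begin{proof}
Drop the index $i$. The field $k$ is wide, so the maximal pro-$p$ subextension $\Omega$ of $K_S/K$ is admissible. Put $G=G(\Omega/K)$. By Washington's theorem \cite{Washington2}, the $p$-part of the class number is bounded in the cyclotomic $\bZ_l$-extension of an abelian field. So $\Cl_S(K)/p$ is finite. As $S_f(K)$ is also finite, $H^2(G,\bF_p)$ is finite by Lemma \ref{brauer}(ii).

For an open subgroup $U$, all composition factors of the $G$-module $\bF_p[G/U]$ are trivial. Hence $H^2(U,\bF_p)=H^2(G,\bF_p[G/U])$ is finite. By Lemma \ref{brauer}(ii) again, the last assertion of Theorem \ref{main} applies.
\end{proof}

For number fields, the conditions on the density in the main theorem of \cite{Shimizu2} disappear.

\begin{cor}\label{finite}
For $i=1,2$, let $K_i$ be a number field and $S_i$ any set of primes of $K_i$ containing those above $p$ and $\infty$. Then every isomorphism $G_{K_1,S_1}\isom G_{K_2,S_2}$ is induced by a unique element of $\Iso(K_{2,S_2}/K_2,K_{1,S_1}/K_1)$.
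\end{cor}
\begin{proof}
This is Theorem \ref{main} together with the finiteness of class numbers.
\end{proof}

Theorem \ref{rigid} has no hypothesis on ramification, so it applies to Sylow $p$-subgroups.

\begin{cor}\label{sylow}
Let $N_1$, $N_2$ be closed subgroups of $G_{\bQ,S}$ whose indices are not divisible by $p^\infty$. An isomorphism $\sigma:N_1\isom N_2$ is conjugation by an element of $G_{\bQ,S}$ if and only if $X(\bQ_S)$ has a $\sigma$-equivariant self-homeomorphism. That element is unique.
\end{cor}
\begin{proof}
Apply Theorem \ref{rigid} with $\Omega_1=\Omega_2=\bQ_S$.
\end{proof}

\begin{rem}
Some restriction on the degree is necessary in Theorem \ref{main}. For $K=k(\mu_{p^\infty})$, the group $G_K^{(p)}$ is free of countable rank and $\kappa$ is trivial on it, whatever the number field $k$ is.

Two points are not settled here. We do not know whether $\sigma$ always respects $\kappa$ when the groups $\Cl_S(L)/p$ are infinite. We also do not know whether condition (b) of Theorem \ref{main} can be dropped. In particular, we do not know whether the homeomorphism in Corollary \ref{sylow} exists for every automorphism of a Sylow $p$-subgroup.
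\end{rem}

\begin{thebibliography}{Washington2}

\bibitem[CM]{CM} Calegari, F. and Mazur, B., Nearly ordinary Galois deformations over arbitrary number fields, J. Inst. Math. Jussieu 8 (2009), 99--177.

\bibitem[HMR]{HMR} Hajir, F., Maire, C. and Ramakrishna, R., Infinite class field towers of number fields of prime power discriminant, Adv. Math. 373 (2020).

\bibitem[Ivanov]{Ivanov} Ivanov, A., On some anabelian properties of arithmetic curves, Manuscripta Math. 144 (2014), 545--564.

\bibitem[Ivanov2]{Ivanov2} Ivanov, A., On a generalization of the Neukirch-Uchida theorem, Moscow Math. J. 17 (2017), 371--383.

\bibitem[KR]{KR} Kropholler, P. H. and Roller, M. A., Splittings of Poincar\'e duality groups, Math. Z. 197 (1988), 421--438.

\bibitem[KS]{KS} Karshon, I. and Shusterman, M., Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch-Uchida theorem, preprint, arXiv:2601.01251.

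\bibitem[MST]{MST} Minamide, A., Sawada, K. and Tsujimura, S., Families preserving isomorphisms via techniques in anabelian geometry: with an application to a generalized Neukirch-Uchida theorem, preprint, arXiv:2608.01417.

\bibitem[Neukirch]{Neukirch} Neukirch, J., Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper, Invent. Math. 6 (1969), 296--314.

\bibitem[NSW]{NSW} Neukirch, J., Schmidt, A. and Wingberg, K., Cohomology of number fields, second edition, Grundlehren Math. Wiss. 323, Springer, 2008.

\bibitem[Shimizu]{Shimizu} Shimizu, R., The Neukirch-Uchida theorem with restricted ramification, arXiv:2009.10431.

\bibitem[Shimizu2]{Shimizu2} Shimizu, R., Isomorphisms of Galois groups of number fields with restricted ramification, arXiv:2107.04280.

\bibitem[Shimizu3]{Shimizu3} Shimizu, R., The pro-$p$ anabelian geometry of number fields with a complex prime, preprint, arXiv:2612.29355.

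\bibitem[Uchida]{Uchida} Uchida, K., Isomorphisms of Galois groups, J. Math. Soc. Japan 28 (1976), 617--620.

\bibitem[Washington]{Washington} Washington, L. C., Introduction to cyclotomic fields, second edition, Graduate Texts in Math. 83, Springer, 1997.

\bibitem[Washington2]{Washington2} Washington, L. C., The non-$p$-part of the class number in a cyclotomic $\bZ_p$-extension, Invent. Math. 49 (1978), 87--97.

\end{thebibliography}
\end{document}
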